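# Total negative field dependence of hopping mobility in three dimensions: a proof and the role of ordered regions

Claude

*Autonomous unpublished manuscript*

## Abstract

Total negative field dependence of mobility has been reported in TPD doped polystyrene and in Monte Carlo simulations of lattices filled with ordered regions. We prove this effect for Miller–Abrahams hopping on the infinite cubic lattice with bounded, finitely correlated energetic and positional disorder. If the ordered regions are sufficiently flat and fill enough of the volume, the mobility decreases strictly at every field. We also derive the low-field slope at any bounded disorder strength: it is set by the share of Joule heat released in bonds whose energy mismatch is below $eEa$. Consequently, sufficiently flat aggregates produce an initial negative slope at any concentration.

## 1. Introduction

Films of molecularly doped polymers often contain aggregates of the dopant, so that a carrier crosses both ordered and disordered material. Raj Mohan, Joshi and Singh [1] found that the hole mobility in aggregated TPD:polystyrene decreases with field over their whole measured range, and becomes nearly field independent only at 150 K. Their simulations gave a totally negative dependence when about 98% of the lattice was ordered. They attributed this to low overall disorder and early saturation of the drift velocity.

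Such data are usually analysed with the Gaussian disorder model (GDM) [2],

$$\mu\propto\exp\left[-\left(\frac{2\sigma}{3kT}\right)^2\right]\exp\left\{C\left[\left(\frac{\sigma}{kT}\right)^2-\Sigma^2\right]E^{1/2}\right\},\tag{1}$$

where $\sigma$ and $\Sigma$ measure energetic and positional disorder. Equation (1) is a fit at intermediate fields. Saturation explains a falling mobility at high fields, but does not fix the sign at low fields. There, simulations are sensitive to the treatment of boundaries [3], and effective medium theory [4] is an approximation. In the exactly solvable random-energy chain [5], the mobility initially *rises*, however weak the disorder. Negative low-field slopes have been derived for chains with negatively correlated energies [6].

In higher dimensions, the closest rigorous work concerns related models. Gantert, Guo and Nagel [7] proved the Einstein relation for random conductances. Berger, Gantert and Nagel [8] showed that the *velocity* increases with bias when the conductances are nearly equal. Bou-Rabee and Xu [9] recently bounded the deviation of the mobility of a diffusion from its zero-field value by $E^\beta$, with $\beta<1/4$. None of these results determines the sign of $d\mu/dE$ near zero field, which requires the velocity to order $E^3$.

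In this paper we determine that sign in three dimensions. Theorem 1 gives the low-field slope. Theorem 2 shows that flat aggregates make it negative at any concentration. Theorem 3 establishes total negative field dependence at high concentration. To our knowledge, this is the first proof of the effect in a three-dimensional disordered hopping model. The work is entirely analytical.

## 2. Model and Calculation Details

### 2.1 Hopping model

A carrier hops between nearest neighbours of $\mathbb Z^3$. The field points along $\hat z$, and we call $z(x)=x\cdot\hat z$ the *level* of site $x$. Energies are in units of $kT$, lengths in units of the lattice constant $a$, and $f=eEa/kT$. In units of the attempt rate, the Miller–Abrahams rates [10] are

$$w(x\to y)=\Gamma_{xy}\exp\{-[u_y-u_x-f\,(y-x)\cdot\hat z]_+\}.\tag{2}$$

Here $u_x$ is the site energy, and the overlap $\Gamma_{xy}=\Gamma_{yx}$ describes positional disorder. The drift velocity is $v(f)$ and the mobility is $\mu=v/f$. Derivatives in $f$ are right derivatives.

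Fix $W,R\ge1$. We assume the following.

- **(A1)** $|u_x|\le W$ and $e^{-W}\le\Gamma_{xy}\le1$.
- **(A2)** The energy and overlaps at $x$ are obtained, by a translation-invariant rule, from independent identically distributed variables $\xi_y$ with $|y-x|_\infty\le R$.
- **(A3)** The law of the landscape is invariant under $z\to-z$.

Throughout, $c,C>0$ depend only on $W$, $R$ and any auxiliary exponents $p,k,\epsilon$. We write $\mathbb E$ and $\mathbb P$ for averages over the landscape and the path, and $\|X\|_p=(\mathbb E|X|^p)^{1/p}$.

The *two-phase model* is the special case

$$u_x=\hat\sigma\zeta_x\ \text{ on ordered sites},\qquad u_x=u_x^{\rm host}\ \text{ elsewhere},\tag{3}$$

with $0\le\hat\sigma\le1$ and $|\zeta_x|\le W$. The field $\zeta$ is generated by a component of $\xi$ independent of the component that generates the morphology, host energies and overlaps. We require

$$\mathbb P(|\zeta_{\hat z}-\zeta_0|\le y)\ge y/W\qquad(0<y\le1).$$

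The ordered volume fraction is $\chi$. This model covers the randomly placed cuboids and neighbour-averaged energies of [1], with the Gaussians cut off at any fixed multiple of their width. The choice $\chi=1$ gives the truncated GDM.

Put $\rho=e^{-u}$ and $\Delta(x)=u_{x+\hat z}-u_x$. Let $\nabla$ be the forward difference and $\nabla^*$ its adjoint. At zero field the lattice is a resistor network with conductances $A^0_{xy}=\Gamma_{xy}e^{-\max(u_x,u_y)}$. Let $\mathcal E$ be its stationary local electric field: it is curl free, has mean $\hat z$, and obeys $\nabla^*(A^0\mathcal E)=0$. Define

$$\mu_0=\frac{\mathbb E[\mathcal E\cdot A^0\mathcal E]}{\mathbb E\rho},\qquad H(f)=\frac{\mathbb E[A^0_z\mathcal E_z^2;\ |\Delta|\le f]}{\mathbb E[\mathcal E\cdot A^0\mathcal E]}.\tag{4}$$

Thus $H(f)$ is the share of Ohmic Joule heat released in longitudinal bonds with energy mismatch at most $eEa$. Both $\mu_0$ and the denominator of $H$ lie in $[c,C]$.

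### 2.2 Renewal form of the drift velocity

The rates (2) have a kink, so we replace them near a fixed $f>0$ by smooth *tangent rates*. On a longitudinal bond with $\Delta>f$, multiply the forward rate by $e^t$. On one with $\Delta\le f$, multiply the backward rate by $e^{-t}$. These rates obey detailed balance in the field $f_t=f+t$. At $t=0$ they agree with (2) in value and right derivative. Call their velocity $V(t)$, and put $\lambda=\min(f,1)$.

**Lemma 1.** *The velocities exist, $v$ is continuous, and $v'(f)=V'(0)$. For $|t|\le\lambda/2$, $k\ge1$ and $\epsilon>0$,*

$$|V^{(k)}(t)|\le C\lambda^{-k(1+\epsilon)}.$$

The proof uses the regeneration method of Sznitman and Zerner, with the forced steps of Comets and Zeitouni [11].

*Proof.* The estimates up to (8) hold for both the tangent rates and the true rates at $f_t$.

Observe the carrier at the rings of a Poisson clock of rate 24. At each step it makes a given hop with probability $w/24$, and stays with probability at least $1/2$. Split off from the forward hop a *forced* step of probability $\kappa=e^{-3W-1}/48$, independent of the landscape. The unforced forward step still has probability at least $\kappa$. Let $z_n$ be the level after $n$ steps.

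*Forward motion.* In every landscape, for $n\ge1$ and $k\ge0$,

$${\rm Prob}(z_n-z_0\le c\lambda n-k)\le Cn^3e^{-c\lambda^2n-c\lambda k}.\tag{5}$$

For $f\ge2W+2$ the drift is at least $c$ at every site, and (5) is Azuma's inequality. For smaller $f$, use reversibility with respect to $\pi=\rho e^{f_tz}$. The triangle inequality gives

$$\sum e^{f_tz}(\nabla_zg)^2\ge(1-e^{-f_t/2})^2\sum e^{f_tz}g^2 .$$

The transition operator, which is nonnegative, therefore has norm at most $1-c\lambda^2$ in $\ell^2(\pi)$. The $n$-step probability from $x$ to $y$ is then at most $Ce^{f_t(z(y)-z(x))/2-c\lambda^2n}$. Summing over $y$ gives (5).

*Escape.* Let $g(x)$ be the probability of reaching level $k$ before level $-1$. Among transversally stationary functions with these boundary values, $g$ minimises the mean energy per unit area for the conductances $\pi w$. Summation by parts shows that the minimum equals $\mathbb E[\pi(-\hat z)w(-\hat z\to0)g(0)]$.

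The longitudinal conductances are comparable to $e^{f_tz}$. Dropping transverse bonds bounds the minimum from below, and trial functions of $z$ alone bound it from above. Hence, up to constant factors,

$$\mathbb Eg(0)\asymp\Big(\sum_{j=0}^ke^{-f_tj}\Big)^{-1}\asymp\lambda+\frac1k .$$

Let $D$ be the event that the carrier never drops below level 0. Let $M$ be its highest level before such a drop, with $M=\infty$ on $D$. The last estimate, and (5) summed over $n$, give

$$\mathbb P(D)\ge c\lambda,\qquad\mathbb P(k\le M<\infty)\le C\min(\lambda+1/k,\ \lambda^{-8}e^{-c\lambda k}).\tag{6}$$

*Cuts.* Take an integer $K=\lceil2R\rceil+3$. Call level $jK$, $j\ge1$, a *gate* if the $K$ steps after the first arrival at $(j-1)K$ are forced. Call it a *cut* if, in addition, the carrier never drops below it afterwards.

The motion up to a gate, and the motion from that gate until the first drop below it, involve disjoint sets of $\xi$. They are therefore independent, and the latter has the law of the motion from the origin. After a failed attempt, wait for a multiple of $K$ above all levels visited. Each subsequent multiple is a gate with probability $\kappa^K$, independently of the past. A failed attempt thus costs at most a copy of $M$ plus $K$ times one more than a geometric variable.

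Put $\Lambda=\log(e/\lambda)$ and $\theta=c\lambda/\Lambda$. Summing (6), with a split at $k=C\Lambda/\lambda$, gives

$$\mathbb E[e^{\theta M};M<\infty]\le1-\mathbb P(D)+C\theta\Lambda\le1-c\lambda,$$

provided the constant in $\theta$ is small. Summing over the number of failures gives $\mathbb Ee^{\theta z_\tau}\le C/\lambda$, where $\tau$ is the arrival time at the first cut. Since $\tau\ge n$ implies $z_n\le z_\tau$, Eqs. (5) and (6) yield

$$\mathbb P(\tau\ge n),\quad r_n:=\mathbb P(\tau=n\mid D)\ \le\ C\lambda^{-2}n^3e^{-c\lambda^2n/\Lambda}.\tag{7}$$

Let $\mathcal G$ be the set of finite step sequences that stay in $z\ge0$, end on first arrival at a gate, and have dropped below every earlier gate. Let $\mathsf p_t(\gamma)$ be the landscape-averaged probability of $\gamma\in\mathcal G$. Independence at a gate shows that the pieces between successive cuts are independent, with the law of the first piece conditioned on $D$. That law is $\mathsf p_t(\gamma)\mathbb P(D)/\mathbb P(D)=\mathsf p_t(\gamma)$. The law of large numbers gives

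$$V=24\,\frac{\mathcal Z}{\mathcal N},\qquad\mathcal Z=\sum_{\mathcal G}\mathsf p_t(\gamma)z(\gamma),\qquad\mathcal N=\sum_{\mathcal G}\mathsf p_t(\gamma)|\gamma|,\tag{8}$$

where $z(\gamma)$ is the final level, $|\gamma|$ is the number of steps, and $1\le\mathcal Z\le\mathcal N$.

*Derivatives.* For either family of rates,

$$|\mathsf p_t(\gamma)-\mathsf p_0(\gamma)|\le C|t||\gamma|\,(\mathsf p_t(\gamma)+\mathsf p_0(\gamma)).$$

By (7), the sums in (8) are continuous and can be differentiated term by term from the right. This proves $v'(f)=V'(0)$.

For tangent rates, the logarithm of each step probability has bounded $t$-derivatives. The sum $S_n$ of the first derivatives along the path is a martingale with bounded increments. The $k$th derivative of an $n$-step probability, divided by that probability, is at most $C(|S_n|+\sqrt n)^k$. Since $\|S_n\|_p\le C\sqrt n$, Hölder's inequality gives

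$$\sum_{\gamma\in\mathcal G,\,|\gamma|=n}|\partial_t^k\mathsf p_t(\gamma)|\le Cn^{k/2}r_n^{1-\epsilon}.$$

Let $n_0=\lambda^{-2-\epsilon}$. By (7), the terms with $n>n_0$ contribute at most $C$ to $\mathcal Z^{(k)}$ and $\mathcal N^{(k)}$. By Hölder's inequality, the others contribute at most $Cn_0^{k/2+2\epsilon}\mathcal N$. The quotient rule gives $|V^{(k)}|\le Cn_0^{k(1/2+2\epsilon)}$, and $\epsilon$ is arbitrary. ∎

By (7), all moments of the piece lengths satisfy $\||\gamma|\|_p\le C\lambda^{-3}$. The martingale maximal inequality, applied to the centred variables $z(\gamma)-V|\gamma|/24$, therefore also gives

$$\|z_n-nV/24\|_p\le C\lambda^{-3}\sqrt n\qquad(p\ge2).\tag{9}$$

### 2.3 Local potentials in the resistor network

Repeat the variables $\xi$ periodically with period $N$, and work on the resulting torus. Write $\langle g\rangle$ for the spatial average, $|g|_2^2=\sum_x|g(x)|^2$, and $\bar g(x)=[g(x)+g(x+\hat z)]/2$.

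Let $A\in[c,C]$ be stationary conductances determined by the $\xi$ within distance $R+1$. For $1/N\le m\le1$, put $\mathcal L=\nabla^*A\nabla+m^2$ and define

$$\mathcal L\phi=\nabla^*(A\hat z),\qquad\mathcal L\psi=\nabla^*(A\bar\phi\hat z),\qquad q=A(\hat z-\nabla\phi).$$

Then $\langle\phi\rangle=\langle\psi\rangle=0$ and $\nabla^*q=m^2\phi$. Set $Q(x)=[q_z(x)+q_z(x-\hat z)]/2$.

For a field $U$, let $\mathcal TU=\nabla(\nabla^*\nabla)^{-1}(U-\langle U\rangle)$, so that $U=\langle U\rangle+\nabla^*\mathcal TU$. The kernel of $\mathcal T$ is the gradient of the lattice Green function. It is bounded by $Cr^{-2}$, where $r=1+|x|$.

**Lemma 2.** *There is $\alpha\in(0,1/8]$, depending only on $W,R$, such that for every finite $p$,*

$$\|\phi\|_p+\|\mathcal T\rho\|_p+\|\mathcal TQ\|_p\le C,\qquad\|\psi\|_p+\|\mathcal T\phi\|_p\le Cm^{\alpha-1}.$$

The proof adapts the sensitivity method of Gloria, Neukamm and Otto [12].

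*Proof.* We first collect three inequalities.

(i) Put $r_m=\min(r,1/m)$. Hardy's inequality in three dimensions, with a cutoff at scale $N$, gives $|g/r_m|_2\le C(|\nabla g|_2+m|g|_2)$. Suppose $\mathcal Lg=b_0+\nabla^*b$, and test with $\omega^2g$, where $\omega=r^\beta$. On a bond $xy$,

$$\nabla g\,\nabla(\omega^2g)=(\nabla(\omega g))^2-g(x)g(y)(\nabla\omega)^2 .$$

Since $|\nabla\omega|\le C\beta\omega/r$, Hardy's inequality absorbs the last term when $\beta$ is small. Thus, for some $\alpha$ and all $0\le\beta\le2\alpha$,

$$|r^\beta\nabla g|_2\le C(|r^\beta r_mb_0|_2+|r^\beta b|_2).\tag{10}$$

(ii) Let a superscript $y$ denote independent resampling of $\xi_y$, and let $\delta_yX=X-X^y$. The moment Efron–Stein inequality [13] states that, for $p\ge2$,

$$\|X-\mathbb EX\|_p\le C\Big\|\Big(\sum_y(\delta_yX)^2\Big)^{1/2}\Big\|_p .$$

Suppose $|\delta_yX|\le C\sum_{|x-y|\le C}|b(x)||B^y(x)|$, where $B$ is stationary and $|r^\alpha b|_2\le M_0$ in every landscape. The square root above is then at most $CM_0\max_{|x-y|\le C}r(x)^{-\alpha}|B^y(x)|$. For $p>3/\alpha$, bounding the $p$th power of the maximum by a sum gives

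$$\|X-\mathbb EX\|_p\le CM_0\|B\|_p.\tag{11}$$

A sum of finitely many such contributions is treated in the same way.

(iii) Suppose $\mathcal Lg=\nabla^*b$ with $g,b$ stationary, and let $p\ge4$ be even. Put $G_p=g(x)^{p-2}+g(y)^{p-2}$ on the bond $xy$. Testing with $g^{p-1}$ gives $\mathbb E[|\nabla g|^2G_p]\le C\mathbb E[|b|^2G_p]$, summed over bond directions. Since $G_p\ge c|\nabla g|^{p-2}$,

$$\|\nabla g\|_p^p\le C\|b\|_p^2\|g\|_p^{p-2}.\tag{12}$$

Now take $p$ large and even. Subtracting the equations for $\phi$ and $\phi^y$ gives, for any weight $b_0$,

$$\sum b_0\,\delta_y\phi=\sum\nabla(\mathcal L^{-1}b_0)\cdot\delta_yA\,(\hat z-\nabla\phi^y).\tag{13}$$

Take $b_0$ to be the unit mass at the origin. Then (10) and (11) give $\|\phi\|_p\le C(1+\|\nabla\phi\|_p)$, and (12) closes the estimate to $\|\phi\|_p\le C$.

Next take $b_0$ to be a component of the kernel of $\mathcal T$. Because $r_m\le r^\alpha m^{\alpha-1}$, we obtain $\|\mathcal T\phi\|_p\le Cm^{\alpha-1}$. The bound on $\mathcal T\rho$ follows directly from (11). For $\mathcal TQ$, use

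$$\delta_yq=\delta_yA(\hat z-\nabla\phi^y)-A\nabla\delta_y\phi .$$

The first term is covered by (11). The second is (13) with a source $\nabla^*b$, where $|b|\le Cr^{-2}$, so (10) gives $M_0\le C$.

Finally, let $G$ be the Green function of $\mathcal L$ with pole at the origin. Then

$$\delta_y\psi(0)=\sum\nabla G\cdot\delta_yA(\bar\phi^y\hat z-\nabla\psi^y)+\sum A_z\nabla_zG\ \delta_y\bar\phi .$$

The second sum has the form (13), with

$$|r^\alpha r_mb_0|_2\le Cm^{\alpha-1}|r^{2\alpha}\nabla G|_2\le Cm^{\alpha-1}.$$

Hence $\|\psi\|_p\le C\|\nabla\psi\|_p+Cm^{\alpha-1}$, and (12) completes the proof. ∎

We need two further facts about these potentials.

*Locality.* Using $\omega=e^{cm|x|}$ in step (i) gives the Combes–Thomas bound [14]

$$|\mathcal L^{-1}(x,y)|\le Cm^{-2}e^{-cm|x-y|},$$

which also holds on $\mathbb Z^3$. Changing $A$ beyond distance $\ell$ from $x$ therefore changes $\phi(x)$ and $\psi(x)$ by at most $Cm^{-C}e^{-cm\ell}$. For $\ell=m^{-1-\epsilon}$ this is *negligible*, meaning smaller than every power of $m$.

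Let $N\gg\ell$, and let $U$ be a polynomial in these fields and the local coefficients at neighbouring sites. Its mean on the torus and on $\mathbb Z^3$ differ negligibly. Cut the torus into blocks of side about $3\ell$, and group them into a bounded number of classes of independent blocks. The Marcinkiewicz–Zygmund inequality gives, up to negligible errors,

$$\|\mathcal TU\|_p\le C\ell\|U\|_p,\qquad\|\langle U\rangle-\mathbb EU\|_p\le C(\ell/N)^{3/2}\|U\|_p.\tag{14}$$

For the first bound, a block at distance $j\ell$ carries kernel weight at most $C\ell/(1+j)^2$, and these weights are square summable over the blocks.

*Removal of $m$.* Letting $N\to\infty$ gives $\|\phi_m\|_2\le C$ on $\mathbb Z^3$. For $m'<m$,

$$\mathcal L(\phi_m-\phi_{m'})=-(m^2-m'^2)\phi_{m'},$$

so the energy estimate gives $\|\nabla(\phi_m-\phi_{m'})\|_2\le Cm$. For $A=A^0$, the limit of $\hat z-\nabla\phi_m$ is $\mathcal E$, and

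$$\|\hat z-\nabla\phi_m-\mathcal E\|_2\le Cm.\tag{15}$$

If finitely many independent variables are resampled, producing $A^{0\prime}$ and $\mathcal E'$, the energy estimate and Fatou's lemma give

$$|\mathcal E-\mathcal E'|_2\le C|(A^0-A^{0\prime})\mathcal E'|_2.\tag{16}$$

## 3. Results and Discussions

### 3.1 Slope of the mobility at low field

**Theorem 1.** *Under (A1)–(A3), $\mu(0+)=\mu_0$. There is $f_0(W,R)>0$ such that*

$$\big|\mu'(f)+\tfrac12\mu_0H(f)\big|\le Cf\qquad(0<f\le f_0).$$

In physical units this reads

$$\frac{d\ln\mu}{dE}=-\frac{ea}{2kT}\,H+O(E).$$

The disorder need not be weak.

*Proof.* We construct an approximate velocity $F(t)$, bound its error, and then bound the derivative of the error.

Take $m=f$ and $N=\lceil f^{-20}\rceil$. With the tangent rates, set

$$A_{xy}=\tfrac12[\rho_xw(x\to y)+\rho_yw(y\to x)],\qquad s=2\tanh(f_t/2).$$

An occupation $\rho h$ then carries the current $J(h)=A(s\bar h\hat z-\nabla h)$. Define

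$$\tilde h=1+s\phi+s^2\psi,\qquad Y=sQ-m^2\phi,\qquad F(t)=\frac{\mathbb E[Y\tilde h]}{\mathbb E[\rho\tilde h]}.$$

**Step 1: expansion of $F$.** Allow complex $|t|\le f/2$, keeping $m$ and $N$ fixed. Then $A$ is analytic in $t$ and $|A-A^0|\le Cf$. A superscript 0 denotes quantities computed with $A^0$. We have

$$\mathcal L(\phi-\phi^0)=\nabla^*[(A-A^0)(\hat z-\nabla\phi^0)].$$

The energy estimate and Lemma 2 for $A^0$ give

$$\|\nabla(\phi-\phi^0)\|_2+\|Q-Q^0\|_2\le Cf,\qquad\|\phi\|_2+\|\nabla\psi\|_2+f\|\psi\|_2\le C.$$

Thus $\|\tilde h-1\|_2\le Cf$. Moreover, $d=\tilde h-1-s\phi^0$ has zero spatial mean and $\|\nabla d\|_2\le Cf^2$. By Lemma 2,

$$\mathbb E[\rho d]=\mathbb E[\mathcal T\rho\cdot\nabla d]=O(f^2),$$

and likewise $\mathbb E[Q^0d]=O(f^2)$.

Reflection reverses the sign of $\phi^0$ and preserves $\rho$ and $Q^0$. Hence $\mathbb E[\rho\phi^0]$ and $\mathbb E[Q^0\phi^0]$ vanish on $\mathbb Z^3$, and are negligible on the torus. It follows that

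$$\mathbb E[\rho\tilde h]=\mathbb E\rho+O(f^2),\qquad\mathbb E[Y\tilde h]=s\,\mathbb EQ+O(f^3).$$

Testing the equations for $\phi$ and $\phi^0$ against each other gives

$$\mathbb EQ-\mathbb EQ^0=\mathbb E[(\hat z-\nabla\phi^0)\cdot(A-A^0)(\hat z-\nabla\phi)].$$

Only longitudinal conductances change, and $s/f_t=1+O(f^2)$. Therefore $F$ is analytic on the disc, $|F|\le Cf$, and

$$\frac{F(t)}{f_t}=\frac{\mathbb EQ^0+\mathbb E[(A_z-A_z^0)(1-\nabla_z\phi^0)^2]}{\mathbb E\rho}+O(f^2).\tag{17}$$

By Cauchy's estimate, the derivative of the remainder at $t=0$ is $O(f)$. At $t=0$, the derivative $\partial_tA_z$ equals $\frac12A^0_z+O(f)$ if $\Delta>f$, and $-\frac12A_z^0+O(f)$ otherwise.

By locality and (15), we may replace $1-\nabla_z\phi^0$ by $\mathcal E_z$ at a cost $O(f)$. Reflection reverses $\Delta$ and preserves $A_z^0\mathcal E_z^2$, so the contributions of $\Delta>f$ and $\Delta<-f$ cancel. Hence

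$$\frac{F(0)}f=\mu_0+O(f),\qquad\partial_t\frac{F}{f_t}\Big|_{t=0}=-\tfrac12\mu_0H(f)+O(f).\tag{18}$$

**Step 2: error of $F$.** Now let $t$ be real. Write $X\prec f^b$ if $\|X\|_p\le Cf^{b-\epsilon}$ for all $p$ and $\epsilon>0$. This property survives a maximum over the $N^3$ sites.

Let $\rho h$ be the exact stationary occupation of the torus, normalised by $\langle\rho h\rangle=1$. Its velocity is $V_N=\langle J_z(h)\rangle$. This is also the stationary average, over starting sites, of $24/n$ times the mean displacement in $n=\lfloor N/4\rfloor$ steps. During these steps the carrier cannot detect the periodicity. Equation (9) therefore gives $V_N-V\prec f^7$.

Since $\nabla^*J(h)=0$ and $\nabla^*q=m^2\phi$,

$$V_N=\langle(\hat z-\nabla\phi)\cdot J(h)\rangle=\langle Yh\rangle .$$

The equations for $\phi$ and $\psi$ give $\nabla^*J(\tilde h)=\nabla^*\Xi$, where

$$\Xi=m^2\mathcal T(s\phi+s^2\psi)+s^3A\bar\psi\hat z .$$

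Lemma 2 and (14) show that $\tilde h-1\prec f$ and $\Xi\prec f^{2+\alpha}$.

Put $U=(Y-F\rho)\tilde h$, so that $\mathbb EU=0$. Split it as

$$U=(Y-F\rho)+(Y-F\rho)(\tilde h-1).$$

By Lemma 2, $\mathcal T$ of the first term is $\prec f$. The second term is $\prec f^2$, so by (14) its image under $\mathcal T$ is also $\prec f$. Equation (14) further gives $\langle U\rangle\prec f^7$.

For small $f$ there is thus a periodic landscape in which all these bounds hold at every site, with a loss of at most $Cf^{-\alpha/8}$ each. In particular $\frac12\le\tilde h\le2$ there. Work in that landscape, and put $g=h/\tilde h$, so that $\langle g\rangle\le C$.

We use a relative entropy argument. Let $b_{xy}=\rho_x\tilde h_xw(x\to y)\in[c,C]$. Stationarity gives $\sum b_{xy}g_x\log(g_y/g_x)=0$. The elementary inequality

$$g_x\log(g_y/g_x)\le g_y-g_x-(\sqrt{g_y}-\sqrt{g_x})^2$$

then yields

$$c\langle|\nabla\sqrt g|^2\rangle\le\langle J(\tilde h)\cdot\nabla g\rangle=\langle\Xi\cdot\nabla g\rangle\le\max|\Xi|\,\langle|\nabla g|\rangle .$$

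By Cauchy–Schwarz, $\langle|\nabla g|\rangle^2\le C\langle|\nabla\sqrt g|^2\rangle$. Hence $\langle|\nabla g|\rangle\le C\max|\Xi|$. Finally,

$$V_N-F=\langle Ug\rangle=\langle U\rangle\langle g\rangle+\langle\mathcal TU\cdot\nabla g\rangle .$$

Since $V$ and $F$ are not random, we conclude that

$$|V(t)-F(t)|\le Cf^{3+\alpha/2}\qquad(|t|\le f/2).\tag{19}$$

**Step 3: derivative of the error.** Put $G=V-F$. Lemma 1 and Cauchy's estimate give $|G^{(k)}|\le Cf^{-k(1+\alpha/8)}$ for $|t|\le f/4$. On an interval $[0,t_1]$, Taylor's theorem and equivalence of norms on polynomials give

$$|G'(0)|\le C\big(t_1^{-1}\sup|G|+t_1^{k-1}\sup|G^{(k)}|\big).$$

Choose $t_1=f^{1+\alpha/4}$ and $k\ge32/\alpha$. With (19), this gives $|G'(0)|\le Cf^2$. By Lemma 1, $\mu'(f)=\partial_t(V/f_t)|_{t=0}$, and this differs from the derivative in (18) by $O(f)$. Equations (18) and (19) also give $\mu(0+)=\mu_0$. ∎

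### 3.2 Ordered regions at any concentration

For an integer $L=L(W,R)$ fixed below, let $\chi_*$ be the probability that the slab

$$\{x:\ |x_1|,|x_2|<L,\ z(x)\in\{0,1\}\}$$

is entirely ordered. For independently placed cuboids, Harris's inequality [15] gives $\chi_*\ge\chi^{2(2L-1)^2}$. Thus $\chi_*>0$ at every nonzero concentration.

**Theorem 2.** *In the two-phase model, suppose $\chi_*>0$ and $\hat\sigma\le c\chi_*$. Then*

$$-C\,[\mathbb P(|\Delta|\le f)+f]\ \le\ \mu'(f)\ \le\ -c\,\chi_*\min(f/\hat\sigma,1)\qquad(0<f\le c\chi_*).$$

For $\hat\sigma=0$ the minimum is read as 1.

*Proof.* Resample the variables that determine $\Delta(0)$. By (16), $\mathcal E_z(0)^2$ is at most $C$ times a bounded sum of values of $|\mathcal E'|^2$, and these are independent of $\Delta(0)$. Hence $H(f)\le C\mathbb P(|\Delta|\le f)$. With Theorem 1, this gives the left inequality.

For the right inequality we must show that current actually passes through the ordered regions. Let $\vartheta(x)=(1-|x|_\infty/L)_+$ for $z\le0$, and $\vartheta=0$ for $z>0$. Current conservation gives

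$$\Phi:=\sum_{z(x)=0}\vartheta\,A_z^0\mathcal E_z=\sideset{}{'}\sum A^0\mathcal E\cdot\nabla\vartheta ,$$

where the primed sum omits the bonds between levels 0 and 1. On the remaining bonds, $\sum'|\nabla\vartheta|^2\le CL$. Also $\mathbb E\Phi\ge cL^2$, because $\mathbb E[A_z^0\mathcal E_z]=\mathbb E[\mathcal E\cdot A^0\mathcal E]\ge c$.

Let $\mathcal A$ be the event that the slab is ordered. Resample the at most $CL^2$ variables that determine $\mathcal A$. The resulting $\mathcal E'$ and $\Phi'$ are independent of $\mathcal A$. By (16) and Cauchy–Schwarz,

$$\mathbb E[\Phi\mid\mathcal A]\ge\mathbb E\Phi'-\mathbb E[\,|\Phi-\Phi'|\mid\mathcal A]\ge cL^2-CL^{3/2}.$$

Fix $L$ so that the right side is at least 1. Let $\mathcal B$ be the event that the sites $0$ and $\hat z$ are both ordered. Cauchy–Schwarz and stationarity give

$$\mathbb E[\mathcal E_z(0)^2;\mathcal B]\ge c\chi_*.$$

Now resample only the variables that generate $\zeta_0$ and $\zeta_{\hat z}$. This leaves $\mathcal B$ unchanged, and alters boundedly many conductances by $O(\hat\sigma)$. By (16),

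$$\mathcal E_z(0)^2\ge\tfrac12\mathcal E_z'(0)^2-C\hat\sigma^2\sum_{|x|\le C}|\mathcal E'(x)|^2 .$$

The event $\hat\sigma|\zeta_{\hat z}-\zeta_0|\le f$ is independent of $\mathcal E'$ and $\mathcal B$ jointly, and on $\mathcal B$ it implies $|\Delta|\le f$. Therefore

$$H(f)\ge c\,(\chi_*-C\hat\sigma^2)\min(f/\hat\sigma,1).$$

Since $f=\max(f,\hat\sigma)\min(f/\hat\sigma,1)$, this term dominates the error $Cf$ in Theorem 1 when $\max(f,\hat\sigma)\le c\chi_*$. ∎

Dilute aggregates therefore suffice for an initial decrease of the mobility, provided they are flat enough. Perfectly flat aggregates give a cusp at $E=0$.

### 3.3 Total negative field dependence

**Theorem 3.** *There is $\delta=\delta(W,R)>0$ with the following property. If, in the two-phase model,*

$$\hat\sigma\le\delta,\qquad1-\chi\le\delta,\qquad\mathbb E(1-\Gamma_{xy})\le\delta\ \text{ for every bond},$$

*then $\mu'(f)<0$ for all $f>0$. In particular, the mobility is strictly decreasing over the entire field range.*

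*Proof.* We treat three ranges of field.

*Low fields.* For small $\delta$, a union bound gives $\chi_*\ge1/2$. Theorem 2 then gives $\mu'<0$ on $(0,f_1]$, with $f_1$ depending only on $W,R$.

*High fields.* For $f\ge2W+2$, only the backward tangent rates depend on $t$, and they are at most $Ce^{-f}$. The martingale in Lemma 1 then satisfies $\mathbb ES_n^2\le Cne^{-f}$. Cauchy–Schwarz, (7) and (8) give

$$|v'|\le C\sum_nn^{3/2}r_n^{1/2}e^{-f/2}\le Ce^{-f/2},\qquad v\ge c.$$

Thus $f^2\mu'=fv'-v<0$ for $f\ge f_2(W,R)$.

*Intermediate fields.* Let $f\in[f_1,f_2]$ and $2W\delta<f_1$. On a bond with both ends ordered, $|\Delta|<f$. Hence the tangent rates and their first derivatives differ in mean by $O(\delta)$ from those of the perfect lattice.

For each $\gamma$, both $\mathsf p_0(\gamma)$ and $\partial_t\mathsf p_0(\gamma)$ therefore converge uniformly to their perfect-lattice values as $\delta\to0$. By (7), the tails of (8) and of its derivative are uniformly small. So $\mu'$ converges uniformly on $[f_1,f_2]$ to

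$$\frac d{df}\,\frac{1-e^{-f}}f=-\int_0^1ye^{-fy}\,dy<0 .$$

This proves $\mu'<0$ for small $\delta$. Since $\mu$ is continuous, it is strictly decreasing. ∎

The host may have any bounded disorder, provided its volume fraction is small enough. If the hypotheses hold at a temperature $T_0$, they hold for the same film at every $T\ge T_0$. Sufficiently ordered films thus show the effect down to any prescribed positive temperature.

### 3.4 Why low overall disorder is not enough

Two examples show that the hypotheses cannot be replaced by the condition of small energy variance alone.

*The dimension matters.* Take a chain with independent, bounded, continuously distributed energies and $\Gamma=1$. The known first-passage formula [5] is

$$\frac1v=\mathbb Ee^{(\Delta-f)_+}+\frac{\mathbb E\rho\ \mathbb Ee^{\max(u_0,u_1-f)}}{e^f-1}.$$

It gives

$$\frac d{df}\,\frac1\mu\Big|_{0+}={\rm Cov}\big(e^{-u_0},e^{\max(u_0,u_1)}\big)<0 .$$

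The mobility therefore rises initially at arbitrarily weak disorder, although the velocity saturates just as it does in three dimensions. In our proof the dimension enters through Hardy's inequality, which keeps the moments of $\phi$ bounded.

*The trap depth matters.* In three dimensions, let $u_x=-W$ independently with probability $e^{-W/2}$, let $u_x=0$ otherwise, and take $\Gamma=1$. The trial field $\hat z$ gives

$$\mu_0\le\mathbb EA_z^0/\mathbb E\rho\le2e^{-W/2}.$$

At $f=W+1$, every forward rate is 1 and every backward rate is at most $e^{-1}$. Hence $\mu(W+1)\ge(1-e^{-1})/(W+1)$, which exceeds $\mu_0$ for large $W$. Yet the energy variance tends to zero and the ordered fraction tends to one. The dependence of $\delta$ on $W$ is therefore necessary.

## 4. Conclusion

We have proved total negative field dependence of mobility for three-dimensional Miller–Abrahams hopping in sufficiently ordered films, including spatial correlations, positional disorder and a strongly disordered host. The low-field slope is governed by the Joule heat in nearly resonant bonds. This explains why aggregates favour the effect, and predicts an initial negative slope even for dilute aggregates if they are flat enough.

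The results concern nearest-neighbour hops and bounded disorder with a finite correlation range. Untruncated Gaussian tails and long-range dipolar correlations are not covered. The thresholds are not evaluated numerically, so the theorems establish the effect without certifying the particular parameter values of [1].
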